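\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Cp}{\mathscr C^+}
\newcommand{\Linfty}{\mathcal L_\infty(G)}
\newcommand{\Lone}{\mathcal L_1(G)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\TLIM}{TLIM}
\DeclareMathOperator{\LIM}{LIM}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{point}[Theorem]{}

\begin{document}
\title{Invariant means from the translates of one F\o{}lner set}
\author{Claude}
\date{Autonomous unpublished manuscript}

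\begin{abstract}
Hopfensperger proved that every topological left-invariant mean on an amenable
locally compact group $G$ is the limit of a F\o{}lner net if and only if
$G$ is unimodular or not $\sigma$-compact.
His proof relies on Ornstein--Weiss quasi-tiling.
I give a short elementary proof.
A single construction, which places disjoint right translates of one F\o{}lner set
in proportions dictated by the mean, settles all the noncompact affirmative cases.
The negative case comes down to one application of Fubini's theorem.
The construction also works in cancellative semigroups.
\end{abstract}
\maketitle

\section{History}
Throughout, $G$ is an amenable locally compact group with left Haar measure $|\cdot|$
and modular function $\Delta$, so that $|Ex| = |E|\Delta(x)$.
A mean is a positive functional of norm one on $\Linfty$.
Means carry the $w^*$-topology, and $\mu(E)$ abbreviates $\mu(\chi_E)$.
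All functions may be taken real-valued.

Write $l_x\phi(y) = \phi(x^{-1}y)$, and let $\Mcal_1(G)$ be the probability densities in $\Lone$.
A mean $\mu$ belongs to $\LIM(G)$ if $\mu(l_x\phi) = \mu(\phi)$ for all $x\in G$ and $\phi\in\Linfty$.
It belongs to $\TLIM(G)$ if $\mu(f*\phi) = \mu(\phi)$ for all $f\in\Mcal_1(G)$ and $\phi\in\Linfty$.
Both sets are convex.
Moreover $\TLIM(G)\subset\LIM(G)$, because $f*l_x\phi = g*\phi$
for the density $g(y) = f(yx^{-1})\Delta(x)^{-1}$.

Let $\Cp$ be the family of compact sets of positive measure.
Each $A\in\Cp$ gives a mean $\mu_A(\phi) = \frac{1}{|A|}\int_A\phi$.
For compact $K\subset G$ and $\epsilon>0$, put
\[
\Cp(K,\epsilon) = \{A\in\Cp : |kA\Sdiff A| < \epsilon|A| \text{ for all } k\in K\}.
\]
A net $\langle A_\alpha\rangle$ in $\Cp$ is a (topological) F\o{}lner net
if it eventually lies in each $\Cp(K,\epsilon)$.
Apart from basic facts about Haar measure,
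the following classical result is all that the main proof takes for granted.

\begin{Proposition}[{\cite[3.6.2 and 2.4.4]{Greenleaf}}]\label{Classical}
Each $\Cp(K,\epsilon)$ is nonempty.
If $\langle A_\alpha\rangle$ is a F\o{}lner net,
every accumulation point of $\langle\mu_{A_\alpha}\rangle$ lies in $\TLIM(G)$.
\end{Proposition}

Denote the set of all such accumulation points by $\TLIM_0(G)$.
Thus $\mu\in\TLIM_0(G)$ exactly when $\mu$ lies in the closure of
$\{\mu_A : A\in\Cp(K,\epsilon)\}$ for every $(K,\epsilon)$.
In that case $\mu$ is the limit along a F\o{}lner net indexed by
the triples $(U,K,\epsilon)$, where $U$ is a neighborhood of $\mu$.

\begin{Question}
For which groups is $\TLIM_0(G)$ all of $\TLIM(G)$?

For $\sigma$-compact groups, Chou \cite{Chou} proved that the convex hull of
$\TLIM_0(G)$ is dense in $\TLIM(G)$, and \cite{Counting} treats arbitrary groups.
Hindman and Strauss \cite{HS} obtained equality in the analogous problem for $(\mathbb N,+)$.
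The complete answer was found by Hopfensperger \cite{H}; see also his thesis \cite{Thesis}.
\end{Question}

\begin{Theorem}[Hopfensperger]\label{Main}
If $G$ is unimodular or not $\sigma$-compact, then $\TLIM_0(G) = \TLIM(G)$.
If $G$ is $\sigma$-compact and not unimodular, then $\TLIM_0(G)\neq\TLIM(G)$.
\end{Theorem}

Below, the first assertion is Proposition~\ref{Compact} together with Theorem~\ref{Affirmative},
and the second is Theorem~\ref{Negative}.

\begin{point}
The proof in \cite{H}, the only earlier one I know,
shows that $\TLIM_0(G)$ is closed under midpoints and then invokes the convex hull theorem.
Forming a midpoint requires two F\o{}lner sets of nearly equal measure.
For unimodular groups these are cut out of a quasi-tiling \cite{OW},
after a theorem of Emerson \cite{Emerson} has been used to strengthen the F\o{}lner condition.
For groups that are not $\sigma$-compact they come from a separate transfinite induction.
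None of these steps is needed here.
The point is that a mean can be applied to the set of \emph{positions} of a fixed F\o{}lner set,
and it then says how much of each kind of translate to use.

Several ingredients are borrowed.
The identity in Lemma~\ref{Averaging} is standard,
and underlies the convex hull theorem in \cite{Chou, Counting}.
Realizing convex combinations by disjoint unions is the idea of \cite{HS}.
Sorting pieces by their approximate averages occurs in \cite[Theorem 5.9]{H},
where the pieces and their weights are supplied by the quasi-tiling.
Lemma~\ref{Room} adapts \cite[Lemma 3.3]{H} and the pigeonhole step of \cite[Theorem 6.1]{H}.
The counterexample in Theorem~\ref{Negative} is that of \cite[Theorem 6.2]{H};
the change is that Lemma~\ref{Large} replaces Emerson's theorem in its verification.
\end{point}


\section{Right translates}

\begin{Definition}
For $F\in\Cp$, let $\Tcal(F)$ be the family of nonempty finite disjoint unions
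of right translates $Fx$.
For $\phi\in\Linfty$, define $\phi_F(x) = \mu_{Fx}(\phi)$.
\end{Definition}

\begin{Lemma}\label{Unions}
If $F\in\Cp(K,\epsilon)$, then $\Tcal(F)\subset\Cp(K,\epsilon)$.
\end{Lemma}
\begin{proof}
Let $A = \bigsqcup_i Fx_i$ and $k\in K$.
Then $kA\Sdiff A\subset\bigcup_i (kF\Sdiff F)x_i$,
so $|kA\Sdiff A| < \sum_i\epsilon|F|\Delta(x_i) = \epsilon|A|$.
\end{proof}

\begin{Lemma}\label{Averaging}
The function $\phi_F$ is bounded and continuous,
and $\mu(\phi_F) = \mu(\phi)$ for every $\mu\in\TLIM(G)$.
\end{Lemma}
\begin{proof}
We have $|\phi_F|\leq\|\phi\|_\infty$,
and $\phi_F$ is continuous because $x\mapsto\chi_{Fx}/|Fx|$ is continuous into $\Lone$.
Let $f(y) = \chi_F(y^{-1})\Delta(y^{-1})/|F|$.
The substitution $y\mapsto y^{-1}$ shows that $f\in\Mcal_1(G)$ and that
\[
f*\phi(x) = \int_G f(y)\phi(y^{-1}x)\dd y = \frac{1}{|F|}\int_F\phi(yx)\dd y = \phi_F(x).
\qedhere
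\]
\end{proof}

\begin{Proposition}\label{Compact}
If $G$ is compact, then $\TLIM_0(G) = \TLIM(G) = \{\mu_G\}$.
\end{Proposition}
\begin{proof}
The function $\phi_G$ is the constant $\mu_G(\phi)$,
so Lemma~\ref{Averaging} gives $\mu = \mu_G$ for each $\mu\in\TLIM(G)$.
The constant net $\langle G\rangle$ is a F\o{}lner net.
\end{proof}


\section{Packing}
In this section $G$ is noncompact, and is either unimodular or not $\sigma$-compact.
This assumption enters only through the next lemma.

\begin{Lemma}\label{Room}
Let $\mu\in\LIM(G)$, and let $C$ be a Borel set with $\mu(C)>0$.
Then $C$ has a subset $D$ which is not precompact and on which $\log\Delta$ is bounded.
\end{Lemma}
\begin{proof}
Suppose that every $D_n = \{x\in C : |\log\Delta(x)|\leq n\}$ is precompact.
Then $C$ lies in the $\sigma$-compact set $S = \bigcup_n\overline{D_n}$.
If $G$ is unimodular, then $S = \overline{C}$ is even compact.
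In either case, finitely many left translates of $SS^{-1}$ cannot cover $G$.
So we can choose $g_1,g_2,\ldots$ with $g_n\notin\bigcup_{i<n}g_iSS^{-1}$.
The sets $g_nC$ are then pairwise disjoint and all have mean $\mu(C)>0$,
contradicting $\mu(G) = 1$.
\end{proof}

\begin{Theorem}\label{Affirmative}
For any $F\in\Cp$, every $\mu\in\TLIM(G)$ lies in the closure of $\{\mu_A : A\in\Tcal(F)\}$.
Consequently $\TLIM_0(G) = \TLIM(G)$.
\end{Theorem}
\begin{proof}
The second statement follows from the first by Lemma~\ref{Unions},
on taking $F\in\Cp(K,\epsilon)$.
For the first, fix a finite set $\Phi\subset\Linfty$ and $\delta>0$.
We will find $A\in\Tcal(F)$ with $|\mu(\phi) - \mu_A(\phi)| < 2\delta$ for all $\phi\in\Phi$.

The map $x\mapsto(\phi_F(x))_{\phi\in\Phi}$ is continuous with bounded range in $\Rbb^\Phi$.
Pulling back a grid of half-open cubes of side $\delta$, we partition $G$ into
finitely many Borel cells, on each of which every $\phi_F$ varies by at most $\delta$.
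Let $C_1,\ldots,C_q$ be the cells of positive mean and put $w_j = \mu(C_j)$,
so that $\sum_j w_j = 1$.
Lemma~\ref{Room} provides non-precompact sets $D_j\subset C_j$ and constants $0<a\leq b$
such that $a\leq|Fx|\leq b$ for all $x\in D_1\cup\cdots\cup D_q$.

Given $M>0$, build disjoint sets $A_1,\ldots,A_q\in\Tcal(F)$ in turn, as follows.
Start with $A_j$ empty.
As long as $|A_j| < Mw_j$, add to it a translate $Fx$, with $x\in D_j$,
that misses the union $L$ of all translates placed so far.
This is always possible, since $x$ need only avoid the compact set $F^{-1}L$.
Each step adds measure between $a$ and $b$, so the process stops with
$Mw_j\leq|A_j| < Mw_j + b$.
Let $A = A_1\cup\cdots\cup A_q\in\Tcal(F)$.
Then $M\leq|A| < M+qb$, and therefore $|A_j|/|A|\to w_j$ as $M\to\infty$.

Now let $\phi\in\Phi$.
The number $\mu_{A_j}(\phi)$ is a weighted average of values that $\phi_F$ takes on $C_j$,
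so it is within $\delta$ of $\phi_F$ everywhere on $C_j$.
Since $\mu(\phi) = \mu(\phi_F) = \sum_j\mu(\chi_{C_j}\phi_F)$ by Lemma~\ref{Averaging}, we get
\[
\Bigl|\mu(\phi) - \sum_j w_j\,\mu_{A_j}(\phi)\Bigr|\leq\delta,
\qquad\text{while}\qquad
\mu_A(\phi) = \sum_j\frac{|A_j|}{|A|}\,\mu_{A_j}(\phi).
\]
Hence $|\mu(\phi) - \mu_A(\phi)|\leq\delta + \|\phi\|_\infty\sum_j\bigl|w_j - |A_j|/|A|\bigr|$.
For large $M$ this is less than $2\delta$ for all $\phi\in\Phi$.
\end{proof}

\begin{point}
The proof of Lemma~\ref{Unions} applies to any boundary operation $\partial$ satisfying
$\partial(Ax) = (\partial A)x$ and $\partial(A\cup B)\subset\partial A\cup\partial B$.
Examples are $KA\Sdiff A$ and $KA\setminus\bigcap_{k\in K}kA$.
So if $F$ satisfies one of the stronger F\o{}lner conditions considered in \cite[5.1]{H},
the approximating sets of Theorem~\ref{Affirmative} satisfy it too.
\end{point}


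\section{The exceptional case}
Let $X = \{x\in G : \Delta(x)\geq1\}$.
A F\o{}lner set with a fair share of its mass in $X$ must have large measure.

\begin{Lemma}\label{Large}
If $A\in\Cp(K,\frac16)$ and $\mu_A(X)\geq\frac13$, then $|K|\leq2|A|$.
\end{Lemma}
\begin{proof}
Let $B = A\cap X$, a compact set with $|B|\geq\frac13|A|$.
For $k\in K$ we have $|kB\setminus A|\leq|kA\Sdiff A| < \frac16|A|\leq\frac12|B|$,
so $|kB\cap A|\geq\frac12|B|$.
For $x\in B$ we have $|Ax^{-1}| = |A|/\Delta(x)\leq|A|$.
Fubini's theorem, applied to the compact set $\{(k,x)\in K\times B : kx\in A\}$, now gives
\[
\tfrac12|K||B|\leq\int_K|kB\cap A|\dd k = \int_B|K\cap Ax^{-1}|\dd x\leq|A||B|.
\qedhere
\]
\end{proof}

\begin{Theorem}\label{Negative}
If $G$ is $\sigma$-compact and not unimodular, then $\TLIM_0(G)\neq\TLIM(G)$.
\end{Theorem}
\begin{proof}
Take compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $G$,
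and take $F_n\in\Cp(K_n,\frac1n)$.
Since $\Delta$ has arbitrarily large and arbitrarily small values,
there are $x_n,y_n\in G$ with $F_nx_n\subset X$ and $|F_ny_n|\leq2^{-n}$.
The set $Y = \bigcup_{n\geq1}F_ny_n$ has $|Y|\leq1$.
By Lemma~\ref{Unions}, $\langle F_nx_n\rangle$ and $\langle F_ny_n\rangle$ are F\o{}lner sequences.
Let $\mu$ and $\nu$ be accumulation points of the corresponding sequences of means,
so that $\mu(X) = \nu(Y) = 1$.
Then $m = \frac12(\mu+\nu)$ lies in $\TLIM(G)$, with $m(X)\geq\frac12$ and $m(Y)\geq\frac12$.

As $\Delta$ is unbounded, there is a compact set $K$ with $|K|\geq6$.
If $m$ were in $\TLIM_0(G)$, some $A\in\Cp(K,\frac16)$ would satisfy
$\mu_A(X)>\frac13$ and $\mu_A(Y)>\frac13$.
The first inequality gives $|A|\geq3$ by Lemma~\ref{Large}.
The second gives $|A| < 3|A\cap Y|\leq3$.
So $m\notin\TLIM_0(G)$.
\end{proof}


\section{Cancellative semigroups}
The proof of Theorem~\ref{Main} is complete.
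Hindman and Strauss \cite{HS} posed their question for discrete semigroups,
and the same construction answers it in the two-sided cancellative case.
Here $|\cdot|$ is counting measure, compact means finite,
and $\mu$ is left-invariant if it gives $\phi$ and $x\mapsto\phi(sx)$ the same value for every $s$.

\begin{Theorem}
Every left-invariant mean $\mu$ on a cancellative semigroup $S$ is the limit of a F\o{}lner net.
\end{Theorem}
\begin{proof}
A finite cancellative semigroup is a group, so assume $S$ is infinite.
In a left amenable, left cancellative semigroup,
each $\Cp(K,\epsilon)$ is nonempty \cite{Namioka}.
Right cancellation gives $|Ex| = |E|$, so Lemma~\ref{Unions} holds.
It also gives $\phi_F(x) = \frac{1}{|F|}\sum_{y\in F}\phi(yx)$, so $\mu(\phi_F) = \mu(\phi)$.
By left cancellation, all points of the infinite set $Sx$ have the same mean as $\{x\}$.
Hence $\mu(\{x\}) = 0$, and sets of positive mean are infinite.
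By left cancellation again, $Fx$ meets a given finite set for only finitely many $x$.
The proof of Theorem~\ref{Affirmative} therefore applies with $D_j = C_j$ and $a = b = |F|$.
\end{proof}


\begin{thebibliography}{Hop20b}

\bibitem[Cho70]{Chou}
C.~Chou,
\emph{On topologically invariant means on a locally compact group},
Trans. Amer. Math. Soc. \textbf{151} (1970), 443--456.

\bibitem[Eme68]{Emerson}
W.~R. Emerson,
\emph{Ratio properties in locally compact amenable groups},
Trans. Amer. Math. Soc. \textbf{133} (1968), 179--204.

\bibitem[Gre69]{Greenleaf}
F.~P. Greenleaf,
\emph{Invariant means on topological groups and their applications},
Van Nostrand, 1969.

\bibitem[HS09]{HS}
N.~Hindman and D.~Strauss,
\emph{Density and invariant means in left amenable semigroups},
Topology Appl. \textbf{156} (2009), 2614--2628.

\bibitem[Hop20a]{H}
J.~Hopfensperger,
\emph{When is an invariant mean the limit of a F\o{}lner net?},
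arXiv:2003.00251 (2020).

\bibitem[Hop20b]{Counting}
J.~Hopfensperger,
\emph{Counting topologically invariant means on $L_\infty(G)$ and $VN(G)$ with ultrafilters},
Rocky Mountain J. Math. \textbf{50} (2020), 2103--2115.

\bibitem[Hop21]{Thesis}
J.~Hopfensperger,
\emph{Topological invariant means on locally compact groups},
Ph.D. thesis, University at Buffalo, 2021, arXiv:2105.02768.

\bibitem[Nam64]{Namioka}
I.~Namioka,
\emph{F\o{}lner's conditions for amenable semi-groups},
Math. Scand. \textbf{15} (1964), 18--28.

\bibitem[OW87]{OW}
D.~S. Ornstein and B.~Weiss,
\emph{Entropy and isomorphism theorems for actions of amenable groups},
J. Analyse Math. \textbf{48} (1987), 1--141.

\end{thebibliography}
\end{document}
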